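\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Magnetic Strichartz estimates]
{A short proof of the endpoint Strichartz estimates with an electromagnetic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Strichartz estimates of D'Ancona, Fanelli, Vega and Visciglia for magnetic Schr\"odinger operators in dimension $n\ge3$. Functions of the perturbed operator are used only on $L^2$, so that heat kernel bounds and magnetic Sobolev embeddings are not needed. The only dispersive estimate we quote is the Keel--Tao theorem for the free equation. The argument also yields the $L^2L^6$ estimate for $L^2$ data in dimension three, and makes no assumption on the Kato norm.
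\end{abstract}


\maketitle

\section{Introduction}\label{sec:introd}

Strichartz estimates express the dispersion of a wave as integrability in space and time, and much of the nonlinear theory depends on their stability under perturbations. This note concerns the equation
\begin{equation*}
  i\partial_tu=Hu,\qquad u(0)=\varphi,\qquad x\in\R^n,\quad n\ge3,
\end{equation*}
where
\begin{equation*}
  H=-\nabla_A^2+V,\qquad \nabla_A=\nabla-iA,
\end{equation*}
and the potentials $A=(A^1,\dots,A^n)$ and $V$ are real. Write $L^pL^q=L^p(\R_t;L^q(\R^n_x))$ and call $(p,q)$ \emph{admissible} if
\begin{equation*}
  \frac2p=\frac n2-\frac nq,\qquad 2\le p\le\infty.
\end{equation*}
We denote the endpoint space, its dual and the free Duhamel operator by
\begin{equation*}
  S=L^2L^{\frac{2n}{n-2}},\qquad S'=L^2L^{\frac{2n}{n+2}},\qquad
  \Gamma F(t)=\int_0^te^{i(t-s)\Delta}F(s)\,ds.
\end{equation*}
The theorem of Keel and Tao \cite{KT} gives
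\begin{equation}\label{eq:KT}
  \|e^{it\Delta}\varphi\|_S\lesssim\|\varphi\|_{L^2},\qquad
  \|\Gamma G\|_{L^\infty L^2}+\|\Gamma G\|_S\lesssim\|G\|_{S'}.
\end{equation}

For $A\equiv0$, such bounds are transferred to $H$ by inserting smoothing estimates into the Duhamel formula \cite{RoS}, \cite{BPST}. A magnetic term is harder to handle because it contains a derivative. Large bounded potentials were treated for $p>2$ in \cite{EGS}, \cite{G} by resolvent estimates, and up to the endpoint in \cite{MMT} by a parametrix. D'Ancona \cite{D} reached the endpoint for a class of singular potentials, with more decay at infinity than is assumed below. These works rely on the absence of embedded eigenvalues and on a spectral hypothesis at zero energy.

D'Ancona, Fanelli, Vega and Visciglia \cite{DFVV} impose instead explicit repulsivity and non-trapping conditions. They estimate $|D|^{1/2}u$ by combining the smoothing estimate of \cite{FV} with a free inhomogeneous estimate from \cite{RV}, \cite{IK}. Most of their paper is then spent on removing the half derivative, by comparing $H^{1/4}$ with $|D|^{1/2}$ on $L^q$. This takes Gaussian heat kernel bounds, finite speed of propagation, weak $(1,1)$ bounds for $H^{iy}$, Lorentz spaces and analytic interpolation, and it misses $q=6$ when $n=3$. We shall see that the comparison can be omitted, and that the two quoted estimates follow from a single multiplier inequality.

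Let us fix the notation. The magnetic field is the matrix $B_{jk}=\partial_jA^k-\partial_kA^j$, and its trapping component is $B_\tau=\frac{x}{|x|}B$. Since $B$ is antisymmetric, $x\cdot B_\tau=0$. With $\partial_r=\frac x{|x|}\cdot\nabla$, we collect the two obstructions to dispersion in the function
\begin{equation*}
  W=|x|\,|B_\tau|^2+2(\partial_rV)_+,\qquad \omega(r)=\sup_{|x|=r}W(x),
\end{equation*}
and measure its size by
\begin{equation*}
  \theta=\frac12\int_0^\infty r^2\omega(r)\,dr\quad(n=3),\qquad
  \theta=\frac{\sup_{r>0}r^3\omega(r)}{(n-1)(n-3)}\quad(n\ge4).
\end{equation*}
On the dyadic shells $C_j=\{2^j\le|x|<2^{j+1}\}$ we set
\begin{equation*}
  a_j=2^j\sup_{C_j}|A|+2^{2j}\sup_{C_j}|V|,\qquad
  \|F\|_N=\sum_{j\in\Z}2^{j/2}\|F\|_{L^2(\R\times C_j)}.
\end{equation*}
Sobolev spaces are denoted by $W^{k,q}$, and the $L^2$ product $\langle\cdot,\cdot\rangle$ is linear in the first variable. As in \cite{DFVV}, $H$ is the selfadjoint operator with quadratic form
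\begin{equation*}
  h(f)=\int|\nabla_Af|^2+V|f|^2\,dx,\qquad f\in W^{1,2}.
\end{equation*}
Lemma \ref{lem:form} shows that this form is closed and positive under our assumptions.

\begin{theorem}\label{thm:main}
Let $n\ge3$ and let $A,V\in C^1(\R^n\setminus\{0\})$ satisfy
\begin{equation}\label{eq:hyp}
  \sum_{j\in\Z}a_j<\infty,\qquad \operatorname{div}A=0,\qquad \theta<1.
\end{equation}
Then for every admissible couple $(p,q)$, including $p=2$,
\begin{equation}\label{eq:str}
  \|e^{-itH}\varphi\|_{L^pL^q}\lesssim\|\varphi\|_{L^2}.
\end{equation}
Moreover,
\begin{equation}\label{eq:half}
  \||D|^{1/2}e^{-itH}\varphi\|_S\lesssim\|H^{1/4}\varphi\|_{L^2}.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:compare}
This contains Theorem 1.1 of \cite{DFVV}, whose regularity, decay and gauge conditions are the same. For $n\ge4$ it is assumed there that
\begin{equation*}
  \||x|^2B_\tau\|_{L^\infty}^2+2\||x|^3(\partial_rV)_+\|_{L^\infty}<\tfrac23(n-1)(n-3),
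\end{equation*}
which gives $\theta<2/3$. For $n=3$ it is assumed that $M^{-1}(M+\frac12)^2\beta+(2M+1)\gamma<\frac12$ for some $M>0$, where
\begin{equation*}
  \beta=\int_0^\infty r^3\sup_{|x|=r}|B_\tau|^2\,dr,\qquad
  \gamma=\int_0^\infty r^2\sup_{|x|=r}(\partial_rV)_+\,dr.
\end{equation*}
Both coefficients exceed $1$, so $\theta\le\beta/2+\gamma<1/2$. We do not need the further assumption of \cite{DFVV} on the Kato norm of $V_-$. The case $n=3$, $p=2$ of \eqref{eq:str} is excluded in \cite{DFVV}, where \eqref{eq:half} takes its place; this gap is also pointed out in \cite{JZ}.
\end{remark}

Our route to \eqref{eq:half} is that of \cite{DFVV}. The simplification lies in the passage to \eqref{eq:str}. The proof of \eqref{eq:half} controls both terms of $Hu=-\Delta u+(H+\Delta)u$, and so it also bounds the Littlewood--Paley pieces of $|D|^{-3/2}Hu$ in $S$. Replacing $\varphi$ by $H^{-1}\varphi$ turns this into a Strichartz estimate at regularity $-3/2$. Estimate \eqref{eq:str} lies between this one and \eqref{eq:half}, and follows by summing a geometric series. The details occupy a few lines of Section \ref{sec:main}.

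The closest earlier idea known to us is that of Goldberg \cite{G}, who exchanges space derivatives for fractional time derivatives, which commute with the potentials. Lowering a Sobolev index by two and interpolating is also a familiar device for smoothing estimates; see for instance \cite[Section 2]{WY}.

The two estimates behind \eqref{eq:half} are as follows.

\begin{theorem}\label{thm:smoo}
Under the assumptions of Theorem \ref{thm:main}, if $\varphi\in W^{1,2}$ and $u=e^{-itH}\varphi$, then
\begin{equation}\label{eq:smoo}
  \sup_{j\in\Z}\,2^{-j}\int_\R\int_{C_j}|\nabla u|^2+2^{-2j}|u|^2\,dx\,dt
  \lesssim\||D|^{1/2}\varphi\|_{L^2}^2.
\end{equation}
For the free equation in dimension $n\ge3$ one has
\begin{equation}\label{eq:mixed}
  \||D|^{1/2}\Gamma F\|_S\lesssim\|F\|_N.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:credit}
Estimate \eqref{eq:smoo} is due to Fanelli and Vega \cite{FV}, under more restrictive conditions on $B_\tau$ and $(\partial_rV)_+$. Estimate \eqref{eq:mixed} is the endpoint version, due to Ionescu and Kenig \cite{IK}, of an estimate of Ruiz and Vega \cite{RV}. A reader who accepts both, as is done in \cite{DFVV}, needs only Lemma \ref{lem:form} and Section \ref{sec:main}. We prove them from the virial identity of \cite{FV}, with a weight adapted to the potential in the spirit of \cite{BRV}. After completing a square, the integrand becomes pointwise nonnegative.
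\end{remark}

Besides \eqref{eq:KT} we use only textbook results. Among them are the Hardy and diamagnetic inequalities
\begin{equation*}
  \tfrac{n-2}2\,\||x|^{-1}f\|_{L^2}\le\|\nabla|f|\|_{L^2},\qquad
  |\nabla|f||\le|\nabla_Af|,
\end{equation*}
and the Littlewood--Paley, multiplier and interpolation theory of the flat Laplacian.

\section{Proof of Theorem \ref{thm:smoo}}\label{sec:smoo}

We first compare $H$ with $-\Delta$ on $L^2$. The gauge condition plays no role in this section.

\begin{lemma}\label{lem:form}
If $\sup_ja_j\le K$ and $\theta\le\theta_0<1$, then for $f\in W^{1,2}$
\begin{equation}\label{eq:form}
  h(f)\simeq\|\nabla f\|_{L^2}^2,\qquad
  \|H^{1/4}f\|_{L^2}\simeq\||D|^{1/2}f\|_{L^2},
\end{equation}
with constants depending only on $n,K,\theta_0$. In particular $\ker H=\{0\}$.
\end{lemma}

\begin{proof}
Since $V$ tends to zero at infinity, $V_-(x)\le\frac12\int_{|x|}^\infty\omega(s)\,ds$. We claim that $g=|f|$ satisfies
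\begin{equation*}
  \int V_-g^2\,dx\le\theta\|\nabla g\|_{L^2}^2.
\end{equation*}
For $n\ge4$ we have $V_-\le\theta(n-2)^2/(4|x|^2)$, and Hardy's inequality applies. For $n=3$, the Cauchy--Schwarz inequality along a ray gives $g(r\sigma)^2\le r^{-1}\int_0^\infty|\nabla g(s\sigma)|^2s^2\,ds$ when $|\sigma|=1$. Thus $\int_{|x|<s}g^2\le\frac12s^2\|\nabla g\|_{L^2}^2$, and we integrate this against $\frac12\omega(s)\,ds$.

By the claim and the diamagnetic inequality, $h(f)\ge(1-\theta)\|\nabla_Af\|_{L^2}^2$. Also $\|Af\|_{L^2}\lesssim\||x|^{-1}f\|_{L^2}\lesssim\|\nabla_Af\|_{L^2}$, whence $\|\nabla f\|_{L^2}^2\lesssim h(f)$. The opposite bound follows from Hardy's inequality. The second equivalence follows from the first because the square root is operator monotone.
\end{proof}

The next inequality will be used once for $H$ and once for $-\Delta$.

\begin{lemma}\label{lem:mor}
Let $A,V\in C^1_c(\R^n\setminus\{0\})$ and $0<\epsilon\le1$, with $(1+2\epsilon)\theta<1$. For each $R>0$ there is a real $\psi\in C^\infty(\R^n)$, with bounded derivatives of every positive order and $|\nabla\psi|\le2$, $|x||\Delta\psi|\le2n$, for which the antisymmetric operator
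\begin{equation*}
  T=2\nabla\psi\cdot\nabla_A+\Delta\psi
\end{equation*}
has the following property. If $I$ is a compact interval and $u\in C(I;W^{2,2})\cap C^1(I;L^2)$ solves $i\partial_tu=Hu+G$, then
\begin{equation}\label{eq:mor}
  \int_I\int_{|x|\le R}\frac{|\nabla_Au|^2}R+\frac{|u|^2}{R^3}\,dx\,dt
  \le\frac{C}\epsilon\Big(\sup_I|\langle Tu,u\rangle|+\int_I|\langle Tu,G\rangle|\,dt\Big),
\end{equation}
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
\emph{The weight.} The function $\rho_R=(R^2+|x|^2)^{1/2}$ satisfies $|\nabla\rho_R|\le1$ and $\Delta\rho_R\le n/|x|$. Its Hessian obeys $\nabla^2\rho_R\ge R^2\rho_R^{-3}\,\mathrm{Id}$, and
\begin{equation*}
  -\Delta^2\rho_R=\frac{(n-1)(n-3)}{\rho_R^3}+\frac{6(n-3)R^2}{\rho_R^5}+\frac{15R^4}{\rho_R^7}.
\end{equation*}
We take $\psi=\psi_0+\epsilon\rho_R$, where $\psi_0$ is smooth, radial and convex, with
\begin{equation}\label{eq:psi0}
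  |\nabla\psi_0|\le1,\qquad \Delta\psi_0\le n/|x|,\qquad -\Delta^2\psi_0\ge(1+2\epsilon)W.
\end{equation}
For $n\ge4$ we can use $\psi_0=\rho_\eta$ with $\eta$ small, since $W$ vanishes near the origin. For $n=3$, the function $\omega(|x|)$ is continuous, has compact support and has integral $8\pi\theta$. Hence there is a radial probability density $\mu\in C_c^\infty(\R^3)$ with $8\pi\mu\ge(1+2\epsilon)W$, and we use $\psi_0=|x|*\mu$. Indeed $-\Delta^2\psi_0=8\pi\mu$, and $\Delta\psi_0=2|x|^{-1}*\mu\le2/|x|$ by Newton's theorem.

\emph{Positivity.} Let $f\in C_c^\infty(\R^n)$ and write $\psi'=\partial_r\psi$. The relation $[\partial_k-iA^k,\partial_j-iA^j]=iB_{jk}$ gives
\begin{equation*}
  \nabla_ATf=T\nabla_Af+2\nabla^2\psi\,\nabla_Af+(2i\psi'B_\tau+\nabla\Delta\psi)f.
\end{equation*}
Pair this with $\nabla_Af$ and take real parts. The first term on the right disappears by antisymmetry. Since $2\Re(\bar f\nabla_Af)=\nabla|f|^2$ and $\Re(\bar f\,Tf)=\operatorname{div}(|f|^2\nabla\psi)$, we find
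\begin{align*}
  2\Re\langle Hf,Tf\rangle
  ={}&\int4\nabla^2\psi\,\nabla_Af\cdot\overline{\nabla_Af}
   +4\Re\big(i\psi'fB_\tau\cdot\overline{\nabla_Af}\big)\,dx\\
  &-\int(\Delta^2\psi+2\psi'\partial_rV)|f|^2\,dx.
\end{align*}
As $B_\tau$ is tangential, $|x|\nabla^2\psi\,B_\tau=\psi'B_\tau$. With $Z=2\nabla_Af+i|x|B_\tau f$, the right side is therefore
\begin{equation*}
  \int\nabla^2\psi\,Z\cdot\overline Z
  +\Big(-\Delta^2\psi-\psi'\big(|x||B_\tau|^2+2\partial_rV\big)\Big)|f|^2\,dx.
\end{equation*}
By $0\le\psi'\le1+\epsilon$ and \eqref{eq:psi0}, this is at least
\begin{equation*}
  \epsilon\int R^2\rho_R^{-3}|Z|^2+\big(W+15R^4\rho_R^{-7}\big)|f|^2\,dx.
\end{equation*}
On the ball $|x|\le R$ we have $\rho_R\le\sqrt2R$ and $2|\nabla_Af|^2\le|Z|^2+RW|f|^2$. Consequently
\begin{equation}\label{eq:pos}
  \epsilon\int_{|x|\le R}\frac{|\nabla_Af|^2}R+\frac{|f|^2}{R^3}\,dx\lesssim\Re\langle Hf,Tf\rangle,
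\end{equation}
and this extends by density to $f\in W^{2,2}$. Finally, the equation and the antisymmetry of $T$ give
\begin{equation*}
  \frac d{dt}\Im\langle Tu,u\rangle=2\Re\langle Hu+G,Tu\rangle.
\end{equation*}
Integrating over $I$ and using \eqref{eq:pos} we obtain \eqref{eq:mor}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:smoo}]
The flow is bounded on $W^{1,2}$ by \eqref{eq:form}, so by density we may take $\varphi\in W^{2,2}$. Suppose first that $A,V\in C_c^1(\R^n\setminus\{0\})$, in which case $D(H)=W^{2,2}$. Hardy's inequality gives $|\langle Tf,g\rangle|\lesssim\|\nabla f\|_{L^2}\|g\|_{L^2}$, and by antisymmetry the roles of $f$ and $g$ can be exchanged. By interpolation, \eqref{eq:form} and the conservation of $\|H^{1/4}u\|_{L^2}$,
\begin{equation*}
  |\langle Tu,u\rangle|\lesssim\||D|^{1/2}u(t)\|_{L^2}^2\simeq\||D|^{1/2}\varphi\|_{L^2}^2.
\end{equation*}
Since $|\nabla u|\le|\nabla_Au|+a_j2^{-j}|u|$ on $C_j$, inequality \eqref{eq:mor} with $R=2^{j+1}$ and $G=0$ proves \eqref{eq:smoo}. The constant depends only on the quantities $n,K,\theta_0$ of Lemma \ref{lem:form}.

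In general, multiply $A$ and $V$ by a smooth cutoff $0\le\chi_\delta\le1$ which is supported in $\delta\le|x|\le2/\delta$, equals $1$ for $2\delta\le|x|\le1/\delta$, and satisfies $|\nabla\chi_\delta|\lesssim|x|^{-1}$. We mark the resulting objects by the index $\delta$. The gradient of $\chi_\delta$ lives on a union $E_\delta$ of two shells of ratio $2$. Since $a_j\to0$ as $|j|\to\infty$, the product rule gives
\begin{equation*}
  W_\delta^{1/2}\le W^{1/2}+o(1)\,|x|^{-3/2}\mathbf 1_{E_\delta},
  \qquad\text{hence}\qquad \theta_\delta^{1/2}\le\theta^{1/2}+o(1)
\end{equation*}
as $\delta\to0$. Thus \eqref{eq:form} and \eqref{eq:smoo} hold for $H_\delta$, uniformly for small $\delta$. Hardy's inequality and $a_j\to0$ also show that $H_\delta\to H$ in norm as maps $W^{1,2}\to W^{-1,2}$. The resolvents at $-1$ therefore converge in norm, so the unitary groups converge strongly \cite[Theorem VIII.21]{RS}. For each $t$, then, $e^{-itH_\delta}\varphi$ tends to $u(t)$ in $L^2$ and, being bounded in $W^{1,2}$, weakly in $W^{1,2}$. Weak lower semicontinuity in $x$ and Fatou's lemma in $t$ give \eqref{eq:smoo}.
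\end{proof}

\begin{proof}[Proof of \eqref{eq:mixed}]
Split $F$ along the shells $C_j$ and rescale each piece by $(t,x)\mapsto(\lambda^2t,\lambda x)$, $\lambda=2^{j+1}$. It then suffices to show that
\begin{equation}\label{eq:unit}
  \||D|^{1/2}\Gamma F\|_S\lesssim\|F\|_{L^2L^2}\qquad\text{if $F=0$ for $|x|>1$},
\end{equation}
and by time reversal we may work on $t\ge0$. Let $\Lambda=(1-\Delta)^{-1/4}$, and let $T$ be given by Lemma \ref{lem:mor} with $A=0$, $V=0$, $R=\epsilon=1$. For $1<q<\infty$, $T$ maps $W^{1,q}$ to $L^q$ and $L^q$ to $W^{-1,q}$. By interpolation, $\Lambda T\Lambda$ is bounded on $L^q$.

Given $G\in C_c^\infty((0,\infty)\times\R^n)$, set $v(s)=\int_s^\infty e^{i(s-t)\Delta}G(t)\,dt$. Then $\Lambda v$ solves the free equation with source $-i\Lambda G$. By \eqref{eq:mor}, and by \eqref{eq:KT} read backwards in time,
\begin{equation*}
  \int_0^\infty\!\!\int_{|x|\le1}|\nabla\Lambda v|^2+|\Lambda v|^2\,dx\,ds
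  \lesssim\|v\|_{L^\infty L^2}^2+\|v\|_S\|G\|_{S'}\lesssim\|G\|_{S'}^2.
\end{equation*}
Hence, for $|\alpha|\le1$,
\begin{equation*}
  \Big|\int_0^\infty\langle\partial^\alpha\Lambda\Gamma F,G\rangle\,dt\Big|
  =\Big|\int_0^\infty\langle F,\partial^\alpha\Lambda v\rangle\,ds\Big|
  \lesssim\|F\|_{L^2L^2}\|G\|_{S'},
\end{equation*}
that is, $\|\partial^\alpha\Lambda\Gamma F\|_S\lesssim\|F\|_{L^2L^2}$. This implies \eqref{eq:unit}, because $\||D|^{1/2}f\|_{L^q}\lesssim\|\Lambda f\|_{W^{1,q}}$ by Mikhlin's theorem.
\end{proof}

\section{Proof of Strichartz estimates}\label{sec:main}

We now prove Theorem \ref{thm:main}. Let $\varphi\in D(H)$ and $u=e^{-itH}\varphi$. The gauge condition gives
\begin{equation}\label{eq:split}
  Hu=-\Delta u+F,\qquad F=2iA\cdot\nabla u+(|A|^2+V)u.
\end{equation}
This holds in $W^{-1,2}$, by Hardy's inequality and the density of $C_c^\infty(\R^n\setminus\{0\})$ in $W^{1,2}$. On $C_j$ we have $|F|\lesssim a_j2^{-j}(|\nabla u|+2^{-j}|u|)$. Since $\sum a_j<\infty$, estimates \eqref{eq:smoo} and \eqref{eq:form} yield
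\begin{equation}\label{eq:F}
  \|F\|_N\lesssim\||D|^{1/2}\varphi\|_{L^2}\simeq\|H^{1/4}\varphi\|_{L^2}.
\end{equation}
By the Duhamel formula, $u=e^{it\Delta}\varphi-i\Gamma F$. Thus \eqref{eq:KT}, \eqref{eq:mixed} and \eqref{eq:F} prove \eqref{eq:half}, first on $D(H)$ and then by density on $D(H^{1/4})$.

It remains to remove the half derivative. Let $P_k$, $k\in\Z$, be the usual smooth Fourier projections to $|\xi|\sim2^k$. From \eqref{eq:half} we get
\begin{equation}\label{eq:up}
  \|P_ku\|_S\lesssim2^{-k/2}\|H^{1/4}\varphi\|_{L^2}.
\end{equation}
Bernstein's inequality, followed by H\"older's inequality on each $C_j$, gives
\begin{equation*}
  \|P_kF\|_S\lesssim2^{3k/2}\|F\|_{L^2L^{\frac{2n}{n+1}}}\lesssim2^{3k/2}\|F\|_N.
\end{equation*}
Also $\|P_k\Delta u\|_S\lesssim2^{2k}\|P_ku\|_S$. So \eqref{eq:split}, \eqref{eq:F} and \eqref{eq:up} imply
\begin{equation}\label{eq:down}
  \|P_kHu\|_S\lesssim2^{3k/2}\|H^{1/4}\varphi\|_{L^2}.
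\end{equation}

Now let $\varphi\in L^2$ and $\varphi_j=\mathbf 1_{[2^j,2^{j+1})}(H^{1/2})\varphi$. These functions are orthogonal, and their sum is $\varphi$ because $\ker H=\{0\}$. By density we may assume that only finitely many are nonzero. Applying \eqref{eq:up} to the datum $\varphi_j$ and \eqref{eq:down} to the datum $H^{-1}\varphi_j$, we find
\begin{equation*}
  \|P_ke^{-itH}\varphi_j\|_S
  \lesssim\min\big\{2^{(j-k)/2},2^{3(k-j)/2}\big\}\|\varphi_j\|_{L^2}
  \le2^{-|j-k|/2}\|\varphi_j\|_{L^2}.
\end{equation*}
The Littlewood--Paley inequality $\|f\|_{L^q}^2\lesssim\sum_k\|P_kf\|_{L^q}^2$, valid for $f\in L^2$ and $2\le q<\infty$, and Young's inequality on $\Z$ now give
\begin{equation*}
  \|e^{-itH}\varphi\|_S^2
  \lesssim\sum_k\Big(\sum_j2^{-|j-k|/2}\|\varphi_j\|_{L^2}\Big)^2
  \lesssim\sum_j\|\varphi_j\|_{L^2}^2=\|\varphi\|_{L^2}^2.
\end{equation*}
This is \eqref{eq:str} for $p=2$, in every dimension $n\ge3$. The other admissible couples follow from H\"older's inequality and the conservation of the $L^2$ norm. \qed

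\end{document}
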